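# A short proof that the inverse semivalue problem is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas and Pavlou proved that, for every reasonable semivalue, finding a weighted voting game with prescribed semivalues is not in the polynomial hierarchy unless the hierarchy collapses. We give a one-page proof. It counts the perfect matchings of a graph by guessing the semivalue vector of one explicit game and using the inverse problem to check the guess. It needs no polytope, Khintchine constant or ellipsoid method. A separate argument shows that it is hard even to decide whether a game with the prescribed semivalues exists.

## 1. Introduction

### The problem

Let $N=\{1,\dots,n\}$. Write $w(S)=\sum_{i\in S}w_i$ and $S+i=S\cup\{i\}$. A *weight vector* is a vector $w\in\mathbb Q_{\ge0}^n$ with $w(N)=1$. Everything below also holds if weights must be strictly positive. The *weighted voting game* with weights $w$ and quota $q$ is
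$$f_{w,q}(S)=\begin{cases}1&\text{if }w(S)\ge q,\\0&\text{otherwise.}\end{cases}$$

A *semivalue* is specified, for each $n$, by nonnegative rationals $p_0,\dots,p_{n-1}$ of $\mathrm{poly}(n)$ bits with $\sum_s\binom{n-1}{s}p_s=1$. It assigns to a game $f$ the vector $\phi(f)$ given by
$$\phi_i(f)=\sum_{S\subseteq N\setminus\{i\}}p_{|S|}\bigl(f(S+i)-f(S)\bigr).\tag{1}$$
This vector has $\mathrm{poly}(n)$ bits, since each entry is an integer combination of the $p_s$ with coefficients at most $2^n$. As in [4], we treat the $p_s$ as known, that is, computable in time $\mathrm{poly}(n)$. Section 3 removes this assumption.

The semivalue is *reasonable* [4] if some $t$ has $p_t>0$ and $\min(t,n-t)=\Omega(n)$. Examples are the Shapley value, the Banzhaf index, and every semivalue with all $p_s>0$. We need only a weaker condition:

> **(H)** There is $\delta>0$ such that, for all large $n$, some $t$ has $p_t>0$ and $\min(t,n-t)\ge n^\delta$.

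**Inverse problem.** Given $c\in\mathbb Q^n$ and $q\in\mathbb Q$, output a weight vector $v$ with $\phi(f_{v,q})=c$, or "NO" if there is none.

This is the problem of [4] in $0/1$ notation. In the $\pm1$ notation used there, the threshold is $2q-1$ and the target is $2c$.

Since this is a search problem, we specify what it means for it to lie in the polynomial hierarchy $\mathsf{PH}$. We say that it is *in $\Sigma_k^p$* if there is a language $R\in\Sigma_k^p$ of triples $(c,q,v)$ such that:

- whenever $(c,q,v)\in R$, the vector $v$ is a solution for $(c,q)$;
- every solvable instance $(c,q)$ occurs in a triple of $R$ with $v$ of polynomial length.

For example, any polynomial-time solver with a $\Sigma_{k-1}^p$ oracle gives such an $R$: take its input–output pairs with output other than "NO".

**Theorem 1.** *Assume (H). If the inverse problem is in $\Sigma_k^p$ for some $k\ge2$, then $\mathsf P^{\#\mathsf P}=\mathsf{PH}=\Sigma_k^p$. In particular, for every reasonable semivalue, the inverse problem is not in $\mathsf{PH}$ unless $\mathsf{PH}$ collapses.*

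### Previous work

Computing the Banzhaf index or the Shapley value of a given weighted voting game is $\#\mathsf P$-hard [7, 3]. For Chow parameters, which are essentially Banzhaf indices, De, Diakonikolas, Feldman and Servedio [2] noted that checking a proposed solution is $\#\mathsf P$-hard. They left the complexity of exact inversion open. Gopalan, Nisan and Roughgarden [5] proved that optimization and membership for the polytope of Chow parameters are $\#\mathsf P$-hard.

The last sentence of Theorem 1 is the main theorem of Diakonikolas and Pavlou [4], and theirs is the only proof I know. Building on [5], it reduces each of the following problems to the next:

1. a restricted counting version of Partition;
2. a version of it weighted by the semivalue;
3. computing a generalized Khintchine constant;
4. linear optimization over a polytope of semivalues of games with two negative weights;
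5. membership in that polytope (by the ellipsoid method);
6. verifying the semivalues of such games (by Carathéodory's theorem and a bound on the weights of threshold functions);
7. verifying the semivalues of games with nonnegative weights;
8. the inverse problem.

### What is new

Problems 1–6 and all the reductions involving them can be dropped. A semivalue vector is short, so within $\mathsf{PH}$ one can compute it by guessing and verifying. It therefore suffices to write down one game in which one player's semivalue is a hard count. Lemma 2 does this with positive weights, using Karp's digit encoding for Knapsack [6].

We keep one idea from [4]: to verify a vector, invert it and compare the two games (their Lemma 3 and Theorem 6). It rests on a uniqueness statement in the style of Chow [1], which we prove in a few lines as Lemma 1.

The only results used without proof are these two:

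- **Valiant [9].** Computing the number $\mathrm{pm}(G)$ of perfect matchings of a graph $G$ is $\#\mathsf P$-hard under polynomial-time Turing reductions.
- **Toda [8].** $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$.

The proof in [4] likewise needs a $\#\mathsf P$-hard starting problem and Toda's theorem.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements. In particular, Section 4 proves that the yes/no version of the inverse problem is also hard. The argument of [4] does not give this, because it uses the weights returned by the solver.

## 2. Proof of Theorem 1

Put $p_{-1}=p_n=0$ and $\mu_s=p_{s-1}+p_s$.

**Lemma 1.** *Let $f=f_{w,q}$ and $g=f_{v,q}$, where $w$ and $v$ are weight vectors. Then $\phi(f)=\phi(g)$ if and only if $f(S)=g(S)$ for every $S$ with $\mu_{|S|}>0$.*

*Proof.* In (1), the coefficient of $f(S)$ is $p_{|S|-1}$ if $i\in S$, and $-p_{|S|}$ otherwise. Both vanish when $\mu_{|S|}=0$, which proves "if".

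For a vector $d$ with $d(N)=0$ we have $d(N\setminus S)=-d(S)$, so the same coefficients give
$$d\cdot\phi(f)=\sum_S\mu_{|S|}\,f(S)\,d(S).\tag{2}$$
If $\phi(f)=\phi(g)$, then taking $d=w-v$ yields
$$0=\sum_S\mu_{|S|}\bigl(f(S)-g(S)\bigr)\bigl(w(S)-v(S)\bigr).$$
Whenever $f(S)\ne g(S)$, exactly one of $w(S)$ and $v(S)$ reaches $q$, so the two differences have a positive product. Hence $\mu_{|S|}=0$ for every such $S$. ∎

**Lemma 2.** *Given a graph $G$, one can compute in polynomial time a weight vector $w$, a quota $q$ and a rational $\alpha>0$ such that $\phi_1(f_{w,q})=\alpha\cdot\mathrm{pm}(G)$.*

*Proof.* We may assume that $G$ has vertices $1,\dots,2h$ and $m\ge h\ge1$ edges. (Any other nonempty graph has no perfect matching, and can be replaced by the star $K_{1,3}$.) By (H), choose $n=\mathrm{poly}(m)$ and $t$ with $p_t>0$ and $\min(t,n-t)>m$.

For each edge $\{a,b\}$, create a player of weight $n^a+n^b$. Give weight $1$ to the other $n-m$ players, who include player $1$. Set the quota to $B+1$, where
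$$B=(t-h)+n+n^2+\dots+n^{2h}.$$
Player $1$ turns a losing set $S\subseteq N\setminus\{1\}$ into a winning set exactly when $S$ has weight $B$.

Since $|S|<n$, adding the weights of $S$ in base $n$ produces no carries. The units digit counts the players of weight $1$ in $S$, and the digit of $n^a$ counts the edges of $S$ at vertex $a$. So $S$ has weight $B$ exactly when it consists of a perfect matching and $t-h$ players of weight $1$. Every such set has size $t$, and therefore
$$\phi_1=p_t\binom{n-m-1}{t-h}\,\mathrm{pm}(G).$$
The coefficient is positive because $0\le t-h\le n-m-1$. Finally, divide the weights and the quota by the total weight. ∎

*Proof of Theorem 1.* Let $R\in\Sigma_k^p$ be as in the definition. Given $G$, compute $w,q,\alpha$ by Lemma 2. We claim that $\mathrm{pm}(G)=r$ if and only if there exist $c$ and $v$ of polynomial length such that

- (a) $c_1=\alpha r$;
- (b) $(c,q,v)\in R$;
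- (c) $f_{v,q}(S)=f_{w,q}(S)$ for every $S$ with $\mu_{|S|}>0$.

Suppose that $\mathrm{pm}(G)=r$, and take $c=\phi(f_{w,q})$. Then (a) holds. The instance $(c,q)$ is solvable, so some $v$ of polynomial length satisfies (b). Lemma 1 gives (c).

Conversely, (b), (c) and Lemma 1 give $c=\phi(f_{v,q})=\phi(f_{w,q})$. Then (a) gives $r=\mathrm{pm}(G)$.

Condition (a) is in $\mathsf P$, condition (b) is in $\Sigma_k^p$, and condition (c) is in $\mathsf{coNP}\subseteq\Sigma_k^p$. Thus the statement "$\mathrm{pm}(G)=r$" is in $\Sigma_k^p$. Any polynomial-time computation with an oracle for $\mathrm{pm}$ can now be simulated in $\Sigma_k^p$, by guessing all the oracle answers and verifying them. The theorems of Toda and Valiant give
$$\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}=\mathsf P^{\mathrm{pm}}\subseteq\Sigma_k^p.\qquad∎$$

## 3. Two remarks

**Quota $1/2$ suffices.** The hard instances of [4] have $q=1/2$, and we can arrange this too.

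Assume that $G$ has no isolated vertex. In Lemma 2, before normalizing, choose two players $y,z\ne1$ of weight $1$. Let $A$ be the total weight outside $\{1,y,z\}$, and put $B'=B-1$. Since $0\le t-h-1\le n-m-3$, we have $B'\le A$. Change the weight of $y$ to $2A-B'$ and that of $z$ to $A+B'$, as in Karp's reduction to Partition [6].

The total weight is now $4A+1$. With half of this as the quota, player $1$ is decisive exactly for the sets $S\subseteq N\setminus\{1\}$ of weight $2A$. Each such set contains exactly one of $y,z$. Those containing $y$ consist of $y$, a perfect matching and $t-h-1$ players of weight $1$. Those containing $z$ are their complements in $N\setminus\{1\}$. So Lemma 2 holds with $q=1/2$ and
$$\alpha=(p_t+p_{n-1-t})\binom{n-m-3}{t-h-1}.$$

**The coefficients $p_s$ need not be efficiently computable.** Polynomial bit length is enough.

Equal weights with quota $(s+1)/n$ give the semivalue vector $\binom{n-1}{s}p_s\mathbf 1$, where $\mathbf 1$ is the all-ones vector. The "only if" argument in Lemma 1 works whenever $\phi(f)-\phi(g)$ is a multiple of $\mathbf 1$, since $(w-v)\cdot\mathbf 1=0$. Hence the instance $(\lambda\mathbf 1,(s+1)/n)$ is solvable if and only if $\lambda=\binom{n-1}{s}p_s$. We can therefore guess $p_0,\dots,p_{n-1}$ at the start and certify them with $n$ more triples of $R$.

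## 4. Deciding existence is also hard

Let $D$ be the language of solvable instances $(c,q)$.

**Theorem 2.** *Assume (H). Then $\mathsf P^{\#\mathsf P}\subseteq(\Sigma_3^p)^D$. Hence $D\notin\mathsf{PH}$ unless $\mathsf{PH}$ collapses.*

For Chow parameters this is close to the polytope results of [5]. I know of no earlier proof for general semivalues, or for the Shapley value.

Fix $n$ and $t$ with $0<t<n$ and $p_t>0$, so that $\mu_t>0$. All games in this section have quota $t/n$. Call a vector *sorted* if its entries are nonincreasing. A *direction* is a nonzero sorted rational vector with sum zero. Define
$$\mathcal C=\{c:\ c\text{ is sorted and nonconstant, and }(c,t/n)\in D\},$$
$$K(d)=\sum_{|S|=t}\max\{d(S),0\}.$$
The set $\mathcal C$ is finite, and its members have $\mathrm{poly}(n)$ bits. The next lemma recovers $K$ from $\mathcal C$ alone, without access to any weights.

**Lemma 3.** *For every direction $d$,*
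$$\mu_tK(d)=\max_{c\in\mathcal C}\ \min\{\,d\cdot c':\ c'\in\mathcal C,\ c-c'\text{ is sorted}\,\}.$$

*Proof.* For a direction $e$, let $g_e$ be the game with weights $1/n+\varepsilon e_i$, where $\varepsilon>0$ is rational and $\varepsilon\sum_i|e_i|<1/n$. In this game, sets of size greater than $t$ win, sets of size less than $t$ lose, and a set $S$ of size $t$ wins exactly when $e(S)\ge0$. Put $\gamma(e)=\phi(g_e)$. We first prove three facts.

**(i)** *If $e$ is a direction and $x$ is sorted, then $e\cdot x\ge0$, with equality only if $x$ is constant.*

Summation by parts gives $e\cdot x=\sum_{i<n}(e_1+\dots+e_i)(x_i-x_{i+1})$, and all these partial sums of $e$ are positive.

**(ii)** *For directions $d$ and $e$ we have $d\cdot\gamma(e)\le\mu_tK(d)$, with equality if $d=e$.*

The values $d(S)$ sum to zero over the sets of any fixed size. So (2) gives
$$d\cdot\gamma(e)=\mu_t\sum_{|S|=t,\ e(S)\ge0}d(S),$$
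and both assertions follow.

**(iii)** *Every $\gamma(e)$ lies in $\mathcal C$. For every $c\in\mathcal C$ there is a direction $e$ such that $c-\gamma(e)$ is sorted.*

For $i<j$, applying (2) to the difference of two unit vectors gives
$$\phi_i(f)-\phi_j(f)=\sum_{S\subseteq N\setminus\{i,j\}}\mu_{|S|+1}\bigl(f(S+i)-f(S+j)\bigr).\tag{3}$$
If the weights of $f$ are sorted, every term is nonnegative, so $\phi(f)$ is sorted. In particular, $\gamma(e)$ is sorted. It is nonconstant because $e\cdot\gamma(e)=\mu_tK(e)\ge\mu_t(e_1+\dots+e_t)>0$.

Now let $c\in\mathcal C$, say $c=\phi(f)$ with $f=f_{w,t/n}$. Sorting $w$ permutes $c$ into a sorted vector, which must be $c$ itself. So we may assume that $w$ is sorted. Since $c$ is nonconstant, so is $w$, and $e=w-\mathbf 1/n$ is a direction.

The games $f$ and $g_e$ agree on sets of size $t$, so the terms of (3) with $|S|+1=t$ are the same for both. All other terms are zero for $g_e$ and nonnegative for $f$. Hence $c-\gamma(e)$ is sorted, which proves (iii).

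*The maximum is at most $\mu_tK(d)$.* Given $c\in\mathcal C$, take $c'=\gamma(e)$ from (iii) and apply (ii).

*The maximum is at least $\mu_tK(d)$.* Take $c=\gamma(d)$, and let $c'\in\mathcal C$ be such that $c-c'$ is sorted. By (iii), choose a direction $e$ such that $c'-\gamma(e)$ is sorted. By (ii),
$$e\cdot(c-c')+e\cdot\bigl(c'-\gamma(e)\bigr)=e\cdot\gamma(d)-e\cdot\gamma(e)\le0.$$
By (i), both terms on the left are nonnegative. So both vanish, and $c-c'$ is constant. Therefore $d\cdot c'=d\cdot c=\mu_tK(d)$. ∎

*Proof of Theorem 2.* Let $d$ be a nonzero integer vector with sum zero. Then $K(d)$ is an integer of polynomial length, and sorting $d$ does not change it. By Lemma 3, "$K(d)\ge r$" is a statement of the form $\exists c\,\forall c'$ whose inner condition can be checked in polynomial time with an oracle for $D$. So binary search computes $K(d)$ in polynomial time with a $(\Sigma_2^p)^D$ oracle.

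It remains to compute $\mathrm{pm}(G)$ from $K$. We take a second difference, as is done for Khintchine constants in [5, 4]. Let $h,m,n,t$ be as in Lemma 2. For $\sigma\in\{-1,0,1\}$, define $d^\sigma\in\mathbb Z^n$ as follows:

- the player for the edge $\{a,b\}$ gets $n^a+n^b$;
- a player $y$ gets $\sigma-(n+n^2+\dots+n^{2h})$;
- $n-m-2$ further players get $0$;
- the last player $z$ gets the value that makes the sum zero.

If $S$ contains both or neither of $y,z$, then $d^\sigma(S)$ does not depend on $\sigma$. Otherwise $d^\sigma(S)=d^0(S)\pm\sigma$. For an integer $x$, the quantity
$$\max\{x+1,0\}+\max\{x-1,0\}-2\max\{x,0\}$$
equals $1$ if $x=0$, and $0$ otherwise. Hence $K(d^1)+K(d^{-1})-2K(d^0)$ counts the sets $S$ of size $t$ that have $d^0(S)=0$ and contain exactly one of $y,z$.

Reading digits in base $n$ as before, the zero-sum sets containing $y$ but not $z$ consist of $y$, a perfect matching and any number of zero players. Those containing $z$ but not $y$ are their complements. Thus
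$$K(d^1)+K(d^{-1})-2K(d^0)=\left[\binom{n-m-2}{t-h-1}+\binom{n-m-2}{n-t-h-1}\right]\mathrm{pm}(G).$$
The bracket is positive, since $0\le t-h-1\le n-m-2$. By Valiant's theorem, $\mathsf P^{\#\mathsf P}\subseteq(\Sigma_3^p)^D$. If $D\in\Sigma_k^p$, Toda's theorem then gives $\mathsf{PH}=\Sigma_{k+3}^p$. ∎
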